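\documentclass[pra,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact miscibility thresholds in linearly coupled binary dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the miscible state of a two-component dipolar Bose-Einstein condensate (BEC) with linear coupling is the absolute minimum of the Gross-Pitaevskii energy. The problem is treated by means of exact inequalities, without an ansatz. For equal co-polarized dipoles in an arbitrary trap, the threshold of the immiscibility-miscibility transition (IMT) is given by the lowest eigenvalue of a linear Schr\"odinger operator. The transition is continuous, and at a nonzero coupling below it there are exactly two ground states, both with unequal populations. For counter-polarized dipoles in a uniform quasi-one- or quasi-two-dimensional gas, we prove that the miscible state remains the ground state precisely until the spin roton softens. This rules out a first-order transition to any pattern and gives the phase boundary in closed form. In a trap, the boundary for counter-polarized dipoles is a convex curve, which reaches zero coupling at a finite dipolar strength and tends to the uniform one as a harmonic trap is opened. A sufficient ground-state criterion is given for unequal dipole moments.
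\end{abstract}

\maketitle

\section{Introduction}

Binary Bose-Einstein condensates (BECs) allow phase separation to be studied under conditions where the mean-field theory is accurate and its parameters are adjustable. The immiscibility-miscibility transition (IMT) may be driven by a Feshbach resonance \cite{Papp}. If the components are two states of one atom, it may also be driven by a resonant field that couples them linearly \cite{Merhasin,Abad,Recati}. Mixtures with strong dipole-dipole (DD) interactions, considered theoretically in Ref.~\cite{Goral}, have since been created \cite{Trautmann}, and their miscibility has been tuned in the experiment \cite{Nie}.

The joint action of the linear coupling and DD interactions was simulated by Gligori\'c \textit{et al.} \cite{Gligoric} for a one-dimensional (1D) harmonic-oscillator (HO) trap, at one set of contact interactions. They found that equal co-polarized dipoles shift the IMT but do not cause it without the linear coupling, whereas counter-polarized dipoles do.

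Later work related the demixing of dipolar gases to the softening of a spin roton \cite{Wilson,Bland}, and explored the resulting patterns \cite{Kirkby,Lee,Wang}. A soft mode, however, only marks the point where the miscible state ceases to be a \emph{local} energy minimum. A pattern of finite amplitude may win earlier. Lee, Baillie, and Blakie \cite{Lee} found such a first-order transition, to a triangular pattern, in a part of the phase diagram of a planar mixture. For equal counter-polarized dipoles, their numerical and variational calculations of stripes gave a continuous transition. Kirkby \textit{et al.} \cite{Kirkby} found a continuous transition in simulations of an antidipolar-nondipolar mixture in a tube, leaving open a change of its order at other parameters.

The rigorous results known to us do not settle this issue. Bao and Cai \cite{BaoCai} proved the uniqueness of the trapped ground state of a linearly coupled nondipolar mixture for a positive semidefinite interaction matrix, in which case there is no IMT. Aftalion, Farina, and Nguyen \cite{AFN} excluded nonconstant solutions of the untrapped nondipolar system at strong coupling. Ignat and Zorgati \cite{Ignat} gave sharp conditions for the global minimality of the uniform state in scalar pattern-forming models, where the gradient and nonlocal energies are quadratic in the same field. In a dipolar mixture the former is quadratic in the wave functions, while the latter is quartic.

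Our aim is to locate the IMT exactly, by comparing the miscible state with \emph{all} states of the same norm. For equal dipole moments, we prove that its local and global thresholds coincide and that the IMT is continuous. This is done for co-polarized components in any trap, and for counter-polarized ones in a uniform 1D or 2D gas, at all densities and all values of the linear coupling. The condition imposed on the DD strength is that each component, taken alone, is repulsive.

Section II introduces the model and an identity for the energy. The thresholds are derived in section III, which also treats trapped counter-polarized mixtures and unequal moments. Section IV summarizes the results and their limits.

\section{The model}

We use the scaled Gross-Pitaevskii equations (GPEs) of Ref.~\cite{Gligoric}, written in $d$ dimensions,
\begin{equation}
i\frac{\partial\psi_j}{\partial t}=\Big[-\frac12\nabla^2+V+\gamma n_j+(\gamma+g)n_{3-j}+\Gamma\sigma^{j-1}D*(n_1+\sigma n_2)\Big]\psi_j-\kappa\psi_{3-j},
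\label{GPE}
\end{equation}
where $j=1,2$, $n_j=|\psi_j|^2$, and $*$ denotes the convolution. Here $\kappa\ge0$ is the linear coupling, $\Gamma$ is the DD strength, and $g>0$ is the excess of the inter-species contact repulsion over the intra-species one, $\gamma$. The contact part of the reduced DD interaction is included in $\gamma$ and $g$. The ratio of the dipole moments is $\sigma=1$ (case I), $|\sigma|\ne1$ (case II), or $\sigma=-1$ (case III). The gas is held either in a smooth trap $V\ge0$ that tends to infinity at large distances, or in a periodic box with $V=0$.

Equations (\ref{GPE}) conserve the norm, $N=\int(n_1+n_2)$, and the energy,
\begin{equation}
E=\int\Big[\sum_j\Big(\frac12|\nabla\psi_j|^2+Vn_j\Big)+\frac\gamma2(n_1+n_2)^2+gn_1n_2-2\kappa\,\mathrm{Re}(\psi_1^*\psi_2)\Big]+\frac\Gamma2\mathcal D[n_1+\sigma n_2],
\label{E}
\end{equation}
with $\mathcal D[f]=\int f^*(D*f)$. A ground state is an absolute minimum of $E$ at fixed $N$. States differing by constant phases are identified, and $\|\cdot\|$ is the $L^2$ norm.

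The quasi-1D kernel \cite{Sinha,Gligoric}, with transverse scale $l$ and $x=|z|/l$, is
\begin{equation}
D(z)=\frac{\sqrt\pi(1+2x^2)e^{x^2}\mathrm{erfc}(x)-2x}{l^3}=\frac4{l^3}\int_0^\infty s^2e^{-s^2-2sx}ds .
\end{equation}
It behaves as $|z|^{-3}$ at large distances, and its Fourier transform is
\begin{equation}
\hat D(k)=\frac2{l^2}\int_0^\infty\frac{ye^{-y}dy}{y+q}=\frac2{l^2}\left[1-qe^qE_1(q)\right],\qquad q=\frac{k^2l^2}4,
\label{D1}
\end{equation}
where $E_1$ is the exponential integral. For a quasi-2D layer of width $l_z$, with the dipoles normal to it, the kernel is \cite{Lee}
\begin{equation}
\hat D(k)=1-\sqrt\pi\,pe^{p^2}\mathrm{erfc}(p)=\frac2{\sqrt\pi}\int_0^\infty\frac{s^2e^{-s^2}ds}{s^2+p^2},\qquad p=\frac{|k|l_z}{\sqrt2}.
\label{D2}
\end{equation}
Both kernels have the form
\begin{equation}
\hat D(k)=\int_0^\infty\frac{\nu(y)\,dy}{y+k^2},\qquad\nu\ge0,\qquad\int_0^\infty\frac{\nu\,dy}{y}<\infty,\qquad\int_0^\infty\frac{\nu\,dy}{y^2}=\infty,
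\label{Stieltjes}
\end{equation}
which is all that the proofs for case III require of them.

Throughout the paper we assume that
\begin{equation}
\gamma_*\equiv\inf_k\,[\gamma+\Gamma\hat D(k)]>0 .
\label{hyp}
\end{equation}
For kernels (\ref{Stieltjes}) this means $\gamma>0$ and $\Gamma>-\gamma/\hat D(0)$. Apart from the borderline $\gamma_*=0$, the condition cannot be relaxed. Indeed, if $\gamma_*<0$, some fixed single-component profile, wide or narrow, has a negative interaction energy. Loaded with $N$ atoms, it has $E\sim-N^2$, so it lies below the uniform state in a large box at any $\kappa$.

In cases I and III the miscible state is $\psi_1=\psi_2=\phi/\sqrt2$, where $\phi>0$ minimizes the energy among states with equal components. It is unique, because that energy is strictly convex in $\phi^2$ \cite{LSY}, and it does not depend on $\kappa$. It satisfies
\begin{equation}
L\phi=0,\qquad L=-\tfrac12\nabla^2+V+K\phi^2-\mu ,
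\label{L}
\end{equation}
where $Kf=Uf+\Gamma D*f$ in case I, $Kf=Uf$ in case III, and $U=\gamma+g/2$. We denote by $\Delta E$ the energy measured from that of the miscible state.

The replacement $\psi_j\to|\psi_j|$ does not increase $E$, hence lower bounds need only be proved for nonnegative fields. For these we define
\begin{equation}
\psi_{1,2}=\frac{\phi\,(u\pm v)}{\sqrt2},\qquad u\ge|v|,\qquad S=\frac{u^2+v^2-1}2,\qquad w=uv .
\end{equation}
Then $n_1+n_2-\phi^2=2\phi^2S$ and $n_1-n_2=2\phi^2w$. The contact energy density is $(U/2)(n_1+n_2)^2-g\phi^4w^2$, and the coupling term is $-\kappa(n_1+n_2)+2\kappa\phi^2v^2$. We expand the terms quadratic in $n_1+n_2$ around $\phi^2$, and use $\int\phi f\,L(\phi f)=\frac12\int\phi^2|\nabla f|^2$ for $f=u,v$, as in the energy splitting of Lassoued and Mironescu \cite{LM}. The result is the identity
\begin{equation}
\Delta E=\int\Big[\frac{\phi^2}2\big(|\nabla u|^2+|\nabla v|^2\big)+2\kappa\phi^2v^2+2\gamma\phi^4S^2+g\phi^4(S^2-w^2)\Big]+2\Gamma\times
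\begin{cases}\mathcal D[\phi^2S]&\text{(I)},\\ \mathcal D[\phi^2w]&\text{(III)}.\end{cases}
\label{master}
\end{equation}
If $E$ is replaced by $E-(\mu-\kappa)\int(n_1+n_2)$, the identity holds without the norm constraint. In a trap, one may therefore integrate by parts for compactly supported fields, and extend the resulting bounds by density. We will repeatedly use the algebraic relation
\begin{equation}
S^2-w^2=(S-v^2)^2-v^2,
\label{alg}
\end{equation}
which follows from $u^2-1=2S-v^2$.

To test the local stability, take $v=\varepsilon f$ with bounded $f$, and a constant $u=1+O(\varepsilon^2)$ fixed by the norm. Then $\Delta E=\varepsilon^2Q[f]+O(\varepsilon^4)$, where
\begin{equation}
Q_{\rm I}[f]=\int\phi^2\Big[\frac12|\nabla f|^2+(2\kappa-g\phi^2)|f|^2\Big],\qquad Q_{\rm III}[f]=Q_{\rm I}[f]+2\Gamma\mathcal D[\phi^2f].
\label{Q}
\end{equation}
Thus $Q\ge0$ is necessary for the miscible state to be a ground state. The question is whether it is sufficient.

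\section{Immiscibility-miscibility transitions}

\subsection{Equal co-polarized dipole moments}

In case I, define
\begin{equation}
\kappa_{\rm cr}=\frac12\sup_f\frac{\int\big(g\phi^4f^2-\frac12\phi^2|\nabla f|^2\big)}{\int\phi^2f^2},
\label{kcr}
\end{equation}
so that $-2\kappa_{\rm cr}$ is the lowest eigenvalue of $L-g\phi^2$. The following holds in any trap or box with $d\le3$, for any real, even, bounded $\hat D$ obeying Eq.~(\ref{hyp}). This includes the full 3D dipolar kernel and the truncated one simulated in Ref.~\cite{Gligoric}.

\emph{For $\kappa\ge\kappa_{\rm cr}$, the miscible state is the unique ground state. For $0<\kappa<\kappa_{\rm cr}$, there are exactly two ground states. One has $\psi_1>\psi_2$ everywhere, and the other is obtained by swapping the components. Every state obeys}
\begin{equation}
\Delta E\ge(\kappa-\kappa_{\rm cr})\int\xi^2+\frac{\gamma_*g}{2(2\gamma_*+g)}\int\xi^4,\qquad\xi\equiv|\psi_1|-|\psi_2| .
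\label{boundI}
\end{equation}

To prove this, we substitute Eq.~(\ref{alg}) into Eq.~(\ref{master}):
\begin{equation}
\Delta E=Q_{\rm I}[v]+\frac12\int\phi^2|\nabla u|^2+g\int\phi^4(S-v^2)^2+2\gamma\int\phi^4S^2+2\Gamma\mathcal D[\phi^2S].
\label{squares}
\end{equation}
By definition, $Q_{\rm I}[v]\ge2(\kappa-\kappa_{\rm cr})\int\phi^2v^2$. The last two terms together are at least $2\gamma_*\int\phi^4S^2$. Further, minimization over $S$ gives
\begin{equation}
A(S-v^2)^2+BS^2\ge\frac{AB}{A+B}\,v^4\qquad(A\ge0,\ B>0).
\label{AB}
\end{equation}
Since $\xi=\sqrt2\phi v$, Eq.~(\ref{boundI}) follows. For $\kappa\ge\kappa_{\rm cr}$ it shows that $\Delta E\ge0$. Equality requires $v=0$, and then $S=0$ by Eq.~(\ref{squares}).

For $\kappa<\kappa_{\rm cr}$ the form $Q_{\rm I}$ takes negative values, so the miscible state is not a ground state. A ground state exists, as the system is confined and the interaction energy is nonnegative. At $\kappa>0$ its components are nodeless and share a constant phase, so they may be taken positive. We pass to the dressed fields $a,b=(\psi_1\pm\psi_2)/\sqrt2$, in which the miscibility condition is known to be reversed \cite{Jenkins,Nicklas}. For real fields,
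\begin{equation}
E=\int\Big[\frac{|\nabla a|^2+|\nabla b|^2}2+V(a^2+b^2)-\kappa(a^2-b^2)+\frac g4(a^2-b^2)^2+\frac\gamma2(a^2+b^2)^2\Big]+\frac\Gamma2\mathcal D[a^2+b^2].
\end{equation}
This expression depends only on $(a^2,b^2)$. It is strictly convex in this pair, because the gradient terms are convex \cite{LSY} and $g,\gamma_*>0$. Hence $a$ and $|b|$ are unique. The pair $(a,|b|)$ is also a minimizer, so $|b|\not\equiv0$ is a nonnegative solution of a Schr\"odinger equation. By Harnack's inequality it has no zeros. Therefore $b$ has one sign throughout, which leaves exactly two states and completes the proof.

In a ground state $\Delta E\le0$ and $\int\xi^2\le N$, so Eq.~(\ref{boundI}) forces $\int\xi^4\to0$ as $\kappa\to\kappa_{\rm cr}$. The IMT is thus continuous. For $\kappa>\kappa_{\rm cr}$, the conservation of $E$ gives $\int\xi^2\le\Delta E/(\kappa-\kappa_{\rm cr})$ at all times, for perturbations of any size. Taking $f=1$ in Eq.~(\ref{kcr}), or dropping the gradient, we also find
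\begin{equation}
0<\frac g{2N}\int\phi^4\le\kappa_{\rm cr}\le\frac g2\max\phi^2 .
\label{twosided}
\end{equation}

Both ground states below the threshold have unequal populations. Consequently, side-by-side immiscible states with equal populations, of the kind considered in Ref.~\cite{Gligoric}, are never ground states at $\kappa>0$. They have their own exact threshold. In an even 1D trap, the mirror-symmetric class $\psi_2(z)=\psi_1(-z)$ corresponds to even $u$ and odd $v$. By Eqs.~(\ref{Q}) and (\ref{squares}), the miscible state minimizes $E$ in this class if and only if $\kappa\ge\kappa_{\rm odd}$, where $\kappa_{\rm odd}<\kappa_{\rm cr}$ is given by Eq.~(\ref{kcr}) restricted to odd $f$.

At $\kappa=0$ the populations are conserved separately, and the sign of $\kappa_{\rm odd}$ decides whether the components mix within this class. Consider the HO trap, $V=\Omega^2z^2/2$, with kernel (\ref{D1}) and $\Gamma\ge0$. The choice $f=z$ shows that $\kappa_{\rm odd}>0$ whenever $2g\|z\phi^2\|^2>N$. Differentiation of Eq.~(\ref{L}) gives
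\begin{equation}
0\le2\int\phi'L\phi'=\Omega^2N-U\|(\phi^2)'\|^2-\Gamma\mathcal D[(\phi^2)'].
\label{grad}
\end{equation}
The Carlson and Heisenberg inequalities read $N^2\le2\pi\|\phi^2\|\,\|z\phi^2\|$ and $\|\phi^2\|^2\le2\|z\phi^2\|\,\|(\phi^2)'\|$. Together with Eq.~(\ref{grad}), they yield $\|z\phi^2\|^6\ge UN^7/(64\pi^4\Omega^2)$. Hence $\kappa_{\rm odd}>0$ for \emph{every} $\Gamma\ge0$, provided that
\begin{equation}
g^3UN^4>8\pi^4\Omega^2 .
\label{nogo}
\end{equation}
The parameters of Ref.~\cite{Gligoric} ($\gamma=g=10$, $N\approx4$, $\Omega=1$) satisfy this by more than three orders of magnitude. This proves, at all DD strengths, the observation made there that the DD repulsion alone does not mix the components.

Some condition like Eq.~(\ref{nogo}) is needed to exclude a DD-induced IMT. At $\Gamma=0$, fixed $U$, and small $g$, one has $\kappa_{\rm odd}<0$, because $L$ has a gap on odd functions. This is the known suppression of demixing by confinement \cite{Navarro,Wen,Liu}. Now let $\Gamma\to\infty$. The Fourier transform of $\phi^2$ is bounded by $N$. By Eq.~(\ref{grad}) and the Cauchy-Schwarz inequality, the integral of its modulus over $|k|>k_1$ is at most
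\[
\Big[2\pi\Omega^2N\int_{|k|>k_1}\frac{dk}{k^2(U+\Gamma\hat D)}\Big]^{1/2},
\]
which tends to zero for each $k_1>0$. Thus $\max\phi^2\to0$, so $\kappa_{\rm cr}\to0$ by Eq.~(\ref{twosided}). Carlson's inequality also gives $\|z\phi^2\|\to\infty$, so eventually $\kappa_{\rm odd}>0$. At small $g$, therefore, the DD repulsion alone does cause a transition in the mirror-symmetric class, from the miscible to the immiscible state.

\subsection{Equal counter-polarized dipole moments in a uniform gas}

In case III, in a periodic box, $\phi^2=n$ is the mean total density. Define
\begin{equation}
R(k)=2\Gamma n\hat D(k),\qquad\Lambda=\min_k\Big[\frac{k^2}2+R(k)\Big],\qquad\kappa_{\rm u}=\frac{gn-\Lambda}2,
\label{ku}
\end{equation}
and let the minimum be attained at $|k|=k_0$. The Bogoliubov spin mode has $\omega^2=(k^2/2+2\kappa)(k^2/2+2\kappa-gn+R)$, so it softens at $\kappa=\kappa_{\rm u}$. We measure the demixing by $M=N^{-1}\int\xi^2$. Our main result for kernels (\ref{D1}) and (\ref{D2}) is as follows.

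\emph{For $\kappa\ge\kappa_{\rm u}$, the uniform miscible state is a ground state in every box, and it is the only one if $\kappa>\kappa_{\rm u}$. For $\kappa<\kappa_{\rm u}$, it is not even a local minimum in a sufficiently large box. If $\kappa_{\rm u}\ge0$, every state obeys}
\begin{equation}
\frac{\Delta E}N\ge(\kappa-\kappa_{\rm u})M+\frac C4M^2,\qquad C=\max\Big\{\frac{2\kappa_{\rm u}\gamma_*n}{\kappa_{\rm u}+\gamma_*n},\ \frac{k_0^4}{32\Lambda^2}\min(\Lambda,\gamma n)\Big\}>0,
\label{boundIII}
\end{equation}
\emph{where the second entry is omitted for $\Gamma\le0$.}

The claim for $\kappa<\kappa_{\rm u}$ follows from Eq.~(\ref{Q}), with $f=\cos(\mathbf k\cdot\mathbf x)$ and $|\mathbf k|$ close to $k_0$. The difficulty lies in the lower bound for $\Gamma>0$. The roton is stabilized jointly by the gradient energy of $(u,v)$ and the DD energy of the product $w=uv$. Since $|\nabla w|$ is not bounded by the gradient of $(u,v)$ where the density is high, these energies cannot be added in Fourier space. We connect them through an auxiliary field, in three steps.

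First, we bound the DD energy by a local expression. Regard $R$ as a function of $\epsilon=k^2/2$. By Eq.~(\ref{Stieltjes}), $R'\to-\infty$ as $\epsilon\to0$. Hence $k_0>0$, and $R'=-1$ at that point. The Cauchy-Schwarz inequality applied to Eq.~(\ref{Stieltjes}) gives $2R'^2\le RR''$. This means that $1/R$ is concave, so it lies below its tangent at $k_0^2/2$. With $\beta=R(k_0)/\Lambda=1-k_0^2/(2\Lambda)\in(0,1)$, the tangent bound reads
\[
\frac{(\beta\Lambda)^2}{R(k)}\le(2\beta-1)\Lambda+\frac{k^2}2 .
\]
We combine it with $R|\hat f|^2\ge2\beta\Lambda\,\mathrm{Re}(\hat f^*\hat h)-(\beta\Lambda)^2|\hat h|^2/R$ and sum over $k$. For any real $f$ and $h$,
\begin{equation}
2\Gamma n\,\mathcal D[f]+\frac12\|\nabla h\|^2\ge\Lambda\int\big[2\beta fh+(1-2\beta)h^2\big].
\label{dual}
\end{equation}

Second, we choose $h$. Write $u=r\cos\vartheta$ and $v=r\sin\vartheta$, with $|\vartheta|\le\pi/4$, and define
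\begin{equation}
G=v\cos\vartheta,\qquad F(u,v)=\begin{cases}v,&\cos\vartheta\ge\beta,\\ G/\beta,&\cos\vartheta<\beta .\end{cases}
\label{F}
\end{equation}
The function $F$ is continuous, and $|F|\le|v|$. The squared gradient of $G=(r/2)\sin2\vartheta$ in the $(u,v)$ plane is $1-3\sin^2\vartheta\cos^2\vartheta$. This does not exceed $\cos^2\vartheta$, because $\cos^2\vartheta\ge1/2$. Hence $F$ has Lipschitz constant $1$ on the convex sector $u\ge|v|$, and the spatial gradients satisfy
\begin{equation}
|\nabla F|^2\le|\nabla u|^2+|\nabla v|^2 .
\label{Lip}
\end{equation}
(Other substitutions that do not raise the kinetic energy were used for spin-1 condensates in Ref.~\cite{LinChern}.)

Third, we show that this choice loses nothing at the threshold. Namely,
\begin{equation}
\Sigma\equiv S^2-w^2+2\beta wF+(1-2\beta)F^2=S^2-(w-\beta F)^2+(1-\beta)^2F^2
\end{equation}
obeys, at every point of the sector,
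\begin{equation}
\Sigma\ge0,\qquad8(\Sigma+2S^2)\ge(1-\beta)^2v^4 .
\label{Sigma}
\end{equation}
To verify this, note that $w=rG$ and $|G|\le r/2$, so
\begin{equation}
|w-G|\le\tfrac12r|r-1|\le|S| .
\label{wG}
\end{equation}

If $\cos\vartheta<\beta$, then $\beta F=G$, and Eq.~(\ref{wG}) gives $\Sigma\ge(1-\beta)^2F^2\ge(1-\beta)^2v^2/2$. Moreover, $v^2\le r^2/2=S+1/2$ implies $v^4\le(v^2+S^2+v^4)/2$, that is, $v^4\le v^2+S^2$. Both inequalities (\ref{Sigma}) follow.

If $\cos\vartheta\ge\beta$, then $F=v$ and
\begin{equation}
\Sigma=S^2+v^2(1-u)(1+u-2\beta).
\label{SigmaA}
\end{equation}
For $u\ge1$, this is at least $S^2-v^2(u^2-1)=(S-v^2)^2$. For $\beta\le u\le1$, both terms are nonnegative. For $u\le\beta$, we have $|w-\beta F|=|v|(\beta-u)\le|v|(\cos\vartheta-u)=|G-w|\le|S|$. So $\Sigma\ge0$ in all three ranges.

The second inequality in (\ref{Sigma}) is then immediate if $4|S|\ge(1-\beta)v^2$. Otherwise $1-u^2=v^2-2S>v^2/2$, which gives $v^2\le u^2<1$ and $1-u>v^2/4$. In addition, $u\ge\beta r\ge\beta-2|S|>\beta-(1-\beta)/2$. Equation (\ref{SigmaA}) now yields $\Sigma\ge(1-\beta)v^4/8$, and Eq.~(\ref{Sigma}) is proved.

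We now put $f=w$ and $h=F$ in Eq.~(\ref{dual}), and use Eq.~(\ref{Lip}):
\begin{equation}
\frac12\int\big(|\nabla u|^2+|\nabla v|^2\big)+2\Gamma n\,\mathcal D[w]\ge\Lambda\int(\Sigma+w^2-S^2).
\end{equation}
Substitution into Eq.~(\ref{master}), with $gn-\Lambda=2\kappa_{\rm u}$ and Eq.~(\ref{alg}), leads to
\begin{equation}
\Delta E\ge n\int\big[2(\kappa-\kappa_{\rm u})v^2+2\kappa_{\rm u}(S-v^2)^2+2\gamma_*nS^2+\Lambda\Sigma\big],
\label{final}
\end{equation}
where $\gamma_*=\gamma$, as $\Gamma>0$. For $\Gamma\le0$, one has $k_0=0$, $\Lambda=2\Gamma n\hat D(0)$, and $2\Gamma n\mathcal D[w]\ge\Lambda\int w^2$. Since $2\gamma n+\Lambda=2\gamma_*n$ in that case, Eq.~(\ref{final}) holds again, without the term $\Lambda\Sigma$.

If $\kappa_{\rm u}\ge0$, Eqs.~(\ref{AB}) and (\ref{Sigma}) bound the integrand in Eq.~(\ref{final}) from below by $2(\kappa-\kappa_{\rm u})v^2+Cv^4$. The spatial average of $v^2$ is $M/2$, and that of $v^4$ is at least $M^2/4$. This proves Eq.~(\ref{boundIII}).

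It remains to consider $\kappa_{\rm u}<0$. As $\Lambda$ grows continuously from $0$ to $\infty$ with $\Gamma\ge0$, there is a single $\Gamma_{\rm cr}>0$ at which $\kappa_{\rm u}=0$. For $\Gamma>\Gamma_{\rm cr}$, $\Delta E$ exceeds its nonnegative value at $\Gamma_{\rm cr}$ by $2(\Gamma-\Gamma_{\rm cr})n^2\mathcal D[w]$, which is positive unless $v\equiv0$. Thus, whenever $\kappa>\kappa_{\rm u}$, the equality $\Delta E=0$ requires $v=0$, and then $S=0$ by Eq.~(\ref{master}). The proof is complete.

Below the threshold, Eq.~(\ref{boundIII}) shows that every ground state satisfies
\begin{equation}
M\le\frac{4(\kappa_{\rm u}-\kappa)}C,\qquad0\ge\frac{\Delta E}N\ge-\frac{(\kappa_{\rm u}-\kappa)^2}C .
\end{equation}
The constant $C$ does not depend on the box, and it stays positive at $\kappa_{\rm u}=0$. The IMT is therefore continuous in the thermodynamic limit, also when it is driven by the DD interaction alone. At $\kappa=0$ these conclusions apply to fixed equal populations as well, since the destabilizing perturbation $\cos(\mathbf k\cdot\mathbf x)$ preserves them.

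For the quasi-1D kernel and $\Gamma>0$, the minimization in Eq.~(\ref{ku}) gives the exact IMT curve, parametrized by $q=k_0^2l^2/4$:
\begin{equation}
2\Gamma n=\frac1{(1+q)e^qE_1(q)-1},\qquad\kappa_{\rm u}=\frac{gn}2-\frac1{l^2}\Big[q+\frac{1-qe^qE_1(q)}{(1+q)e^qE_1(q)-1}\Big].
\label{curve}
\end{equation}
For $-\gamma l^2/2<\Gamma\le0$ it continues as the straight line $\kappa_{\rm u}=gn/2+2|\Gamma|n/l^2$.

In the quasi-2D gas, Eq.~(\ref{hyp}) means $g^{dd}_{11}<g^s_{11}$ in the notation of Ref.~\cite{Lee}, where the ratio of these constants was $0.9$. The roton boundary found there for the balanced antiparallel mixture is therefore the true ground-state boundary. The same holds at any density and with any linear coupling. No triangular, square, or aperiodic pattern can precede it.

\subsection{Equal counter-polarized dipole moments in a trap}

We now consider case III in a trap, with $\Gamma\ge0$. At the maximum of $\phi$, Eq.~(\ref{L}) gives $U\phi^2\le\mu$. We set $n=\mu/U$, so that $\rho\equiv\phi^2/n\le1$, and compute $\Lambda$ and $\kappa_{\rm u}$ from Eq.~(\ref{ku}) with this $n$. The inhomogeneity enters through the largest value of the quantum pressure,
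\begin{equation}
\delta=\max Y>0,\qquad Y\equiv-\frac{\nabla^2\phi}{2\phi}=\mu-V-U\phi^2 .
\end{equation}
Neither $n$ nor $\delta$ depends on $\Gamma$ or $\kappa$.

\emph{The miscible state is a ground state if and only if $\kappa\ge\kappa_{\rm tr}(\Gamma)$, where $\kappa_{\rm tr}$ is a convex function that decreases strictly until it vanishes at a finite $\Gamma>0$. It obeys}
\begin{align}
\kappa_{\rm tr}&\le\kappa_{\rm u}+\delta&&\text{if }\ \kappa_{\rm u}\ge0,\label{trapA}\\
\kappa_{\rm tr}&=0&&\text{if }\ \Lambda\ge8\delta+g\max(n,8\delta/\gamma).\label{trapB}
\end{align}
\emph{In the HO trap, $V=\Omega^2|\mathbf x|^2/2$, with $\Omega\to0$ at fixed $\mu$ and $\Gamma>0$,}
\begin{equation}
\kappa_{\rm tr}=\max(\kappa_{\rm u},0)+O(\Omega^{2/3}).
\label{wide}
\end{equation}

For each trial state, $\Delta E$ is affine and nondecreasing in $\Gamma$ and $\kappa$. The region where $\Delta E\ge0$ for all states is thus closed and convex, and it is preserved when either parameter grows. At $\Gamma=0$ its edge is $\kappa_{\rm cr}>0$, by section III A. The stated shape of the curve then follows from Eq.~(\ref{trapB}), because $\Lambda\to\infty$ as $\Gamma\to\infty$.

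To obtain the bounds, let $\Gamma>0$ (at $\Gamma=0$, Eq.~(\ref{trapA}) follows from Eq.~(\ref{twosided})). We apply Eq.~(\ref{dual}) with $f=\rho w$ and $h=\rho F$. Since $-\nabla^2\rho\le4Y\rho\le4\delta\rho$,
\[
\|\nabla h\|^2=\int\big(\rho^2|\nabla F|^2-\rho F^2\nabla^2\rho\big)\le\int\big(\rho|\nabla F|^2+4\delta\rho^2v^2\big).
\]
Consequently,
\begin{equation}
T\equiv\frac12\int\rho\big(|\nabla u|^2+|\nabla v|^2\big)+2\Gamma n\,\mathcal D[\rho w]\ge\int\rho^2\big[\Lambda(\Sigma+w^2-S^2)-2\delta v^2\big].
\label{T}
\end{equation}
On the other hand, Eq.~(\ref{master}) and $\rho\ge\rho^2$ give
\begin{equation}
\frac{\Delta E}n\ge T+\int\rho^2\big[2\kappa v^2+2\gamma nS^2+gn(S^2-w^2)\big].
\label{ET}
\end{equation}
Together they reproduce Eq.~(\ref{final}), with the weight $\rho^2$ under the integral and with $\kappa-\delta$ in place of $\kappa$. This proves Eq.~(\ref{trapA}).

For Eq.~(\ref{trapB}), note that $v^2\le2G^2\le4(w^2+S^2)$, by Eq.~(\ref{wG}). Hence $T\ge\int\rho^2[(\Lambda-8\delta)w^2-(\Lambda+8\delta)S^2]$. As $T\ge0$, we may replace $T$ in Eq.~(\ref{ET}) by $cT$, with $c=gn/(\Lambda-8\delta)\le1$. The terms with $w^2$ cancel, leaving $\Delta E/n\ge(2\gamma n-16c\delta)\int\rho^2S^2\ge0$.

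To prove Eq.~(\ref{wide}), we first estimate $\delta$. Let $Y(\mathbf x_0)=\delta$, so that $V(\mathbf x_0)<\mu$. On the cube of half-side $s$ centered at $\mathbf x_0$, take $\chi=\prod_i\cos[\pi(x_i-x_{0i})/2s]$, and let $\mathbf x_1$ be the interior point where $\chi/\phi$ is largest. A multiple of $\chi$ touches $\phi$ from below there, which gives $Y(\mathbf x_1)\le d\pi^2/(8s^2)$. Also $\phi(\mathbf x_0)\ge\phi(\mathbf x_1)$, because $\chi\le\chi(\mathbf x_0)$. Therefore
\[
\delta\le\frac{d\pi^2}{8s^2}+V(\mathbf x_1)-V(\mathbf x_0)=O(s^{-2}+\Omega s+\Omega^2s^2).
\]
The choice $s=\Omega^{-1/3}$ gives $\delta=O(\Omega^{2/3})$. The upper bound in Eq.~(\ref{wide}) now follows from Eqs.~(\ref{trapA}) and (\ref{trapB}).

For the lower bound, take $\phi f=\eta(\sqrt\Omega\,\mathbf x)e^{i\mathbf k_0\cdot\mathbf x}$, where $\eta$ is smooth and compactly supported, and $|\mathbf k_0|=k_0$. On its support $V=O(\Omega)$ and $-V\le Y\le\delta$, so both $Y$ and $\phi^2-n$ are $O(\Omega^{2/3})$. Moreover, $L=-\nabla^2/2-Y$, and $k^2/2+R(k)-\Lambda\le\mathrm{const}\,|\mathbf k-\mathbf k_0|^2$. Hence
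\[
Q_{\rm III}[f]\le\big[2(\kappa-\kappa_{\rm u})+O(\Omega^{2/3})\big]\,\|\phi f\|^2 .
\]
If the bracket is negative, either the real or the imaginary part of $f$ lowers the energy. This completes the proof.

In particular, two features of case III seen in the simulations of Ref.~\cite{Gligoric} hold for the ground state in every trap. A sufficiently strong DD interaction mixes the components without the linear coupling, and there is a single transition point, which moves to smaller $\Gamma$ as $\kappa$ grows.

\subsection{Unequal dipole moments}

For $|\sigma|\ne1$ the components generally have different profiles, and we obtain only a sufficient criterion. \emph{If $\Gamma\ge0$, any positive stationary state $(\phi_1,\phi_2)$ with $g\phi_1\phi_2\le\kappa$ everywhere is a ground state.}

Indeed, put $|\psi_j|=\phi_ju_j$ and $m_j=\phi_j^2(u_j^2-1)$. The splitting that led to Eq.~(\ref{master}) now gives
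\begin{equation}
E-E[\phi_1,\phi_2]\ge\int\Big[\frac12\sum_j\phi_j^2|\nabla u_j|^2+\kappa\phi_1\phi_2(u_1-u_2)^2+\frac\gamma2(m_1+m_2)^2+gm_1m_2\Big]+\frac\Gamma2\mathcal D[m_1+\sigma m_2].
\end{equation}
Here $m_1m_2=\phi_1^2\phi_2^2[(u_1u_2-1)^2-(u_1-u_2)^2]$, so the only negative term is dominated by the coupling term. The criterion may be used to certify imaginary-time results, which in case II were found to depend on the initial profile \cite{Gligoric}.

\section{Conclusion}

We have shown that, for equal dipole moments and individually repulsive components, the miscible state is the ground state for as long as its second variation is nonnegative. This holds for co-polarized components in any trap, where the threshold is given by Eq.~(\ref{kcr}) and all ground states at $\kappa>0$ have been classified. It also holds for counter-polarized components in a uniform 1D or 2D gas, where the threshold is given by Eq.~(\ref{ku}), or explicitly by Eq.~(\ref{curve}) in 1D. In both settings the IMT is continuous. The softening of the spin mode, which can be measured spectroscopically, therefore locates the equilibrium phase boundary itself.

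For counter-polarized components in a trap of finite width we have obtained bounds, which become sharp in a wide HO trap. We have not proved that the local and global thresholds coincide there. Nor have we identified the pattern selected below the threshold in case III, or found the exact boundary for unequal moments. All results concern the mean-field theory, and those for case III use the single-mode transverse reduction. It would be useful to learn whether they survive quantum fluctuations and the full 3D structure of the cloud.

\end{document}
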